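\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\ord{{\rm ord}}

\begin{document}
\begin{center}
{\LARGE\bf Positivity of the modular-type functions attached to mirror quintic Calabi-Yau varieties\footnote{Math. classification: 14J33, 14N35, 11F30, 32G20}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Movasati has attached to mirror quintic threefolds seven $q$-series which solve a Ramanujan-type differential equation and converge near $q=0$. We prove his conjecture that, suitably normalized, these series have positive integer coefficients. We also determine the growth of the coefficients in the whole algebra which they generate. Every non-constant element has the same radius of convergence $q_c$, the value of $q$ at the conifold point, and its $n$-th coefficient is asymptotic to $Cn^{\alpha_1}(\log n)^{\alpha_2}q_c^{-n}$ with $C\neq0$ and $\alpha_1,\alpha_2\in\Z$.
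\end{abstract}

\section{Introduction}
The Yukawa coupling of the mirror quintic was computed in 1991 by Candelas, de la Ossa, Green and Parkes \cite{can}. In \cite{mo1,mo2} Movasati wrote it in terms of seven functions which play the role of the Eisenstein series $E_2,E_4,E_6$. The non-constant coefficients of an Eisenstein series are divisor sums up to a common factor, so their signs and their growth are evident. No such formula is known for the mirror quintic. In this article we obtain the signs and the growth without one.

Let $z=5^5x$, $\theta=z\frac{\partial}{\partial z}$ and
$$
A_m=\frac{(5m)!}{m!^5},\quad \gamma_m=\sum_{k=m+1}^{5m}\frac5k,\quad F=\sum_{m\geq0}A_mx^m,\quad G=\sum_{m\geq1}A_m\gamma_mx^m,
$$
$$
t=\log x+\frac GF,\qquad q=e^t,\qquad u=\theta t,\qquad D=q\frac{\partial}{\partial q}=u^{-1}\theta .
$$
Both $F$ and $tF$ are annihilated by the Picard-Fuchs operator $\theta^4-z\prod_{j=1}^4(\theta+\frac j5)$. We regard the following functions as power series in $q$:
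\begin{equation}\label{per}
\begin{aligned}
h_0&=\tfrac15F,\\
h_1&=25F\big((6z-1)F+5(11z-1)\theta F+25(6z-1)\theta^2F+125(z-1)\theta^3F\big),\\
h_2&=5F^2\big((2z-7)F+15(z-1)\theta F+25(z-1)\theta^2F\big),\\
h_3&=F^3\big((z-6)F+5(z-1)\theta F\big),\\
h_4&=xF^5,\qquad h_5=(z-1)F^4u,\qquad h_6=5(z-1)F\cdot(3+5\theta)(F^2u).
\end{aligned}
\end{equation}
We also need
$$
h_8=\frac{5^4(h_0^5-h_4)}{h_5},\quad h_9=-\frac{5^5h_0^4+h_3}{h_5},\quad h_7=\frac{5^5h_0^3+h_2+h_6h_9}{h_8},\quad \tilde h_6=h_5Dh_5 .
$$
Theorem 1 of \cite{mo2} says that the $h_i$'s are holomorphic in some neighborhood of $q=0$ and satisfy
\begin{equation}\label{ra}
\begin{aligned}
5Dh_0&=h_8-h_0h_9, & 5Dh_4&=-5h_4h_9,\\
5Dh_1&=-5^4h_0h_8-h_1h_9, & 5Dh_5&=3\cdot5^5h_0^4+2h_3-h_6h_8,\\
5Dh_2&=-(3\cdot5^5h_0^2+h_1)h_8-2h_2h_9,\quad & 5Dh_6&=-5^5h_0^3-2h_2-3h_6h_9,\\
5Dh_3&=-(5^6h_0^3+h_2)h_8-3h_3h_9.
\end{aligned}
\end{equation}
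The earlier article \cite{mo1} works with $h_0,\ldots,h_4$, $5^{-5}h_5$ and $5^{-9}\tilde h_6$. Its Conjecture 1, verified there up to $q^{50}$, predicts that after normalization their coefficients are positive integers. We prove this for both systems of generators.

\begin{theo}\label{main}
For all $n\geq1$ the coefficient of $q^n$ in each of the series
$$
\frac{h_0}{24},\quad -\frac{h_1}{750},\quad -\frac{h_2}{50},\quad -\frac{h_3}{5},\quad -h_4,\quad \frac{h_5}{125},\quad \frac{h_6}{25},\quad \frac{\tilde h_6}{125},\quad \frac{h_7}{125},\quad \frac{h_8}{10},\quad \frac{h_9}{10}
$$
is a positive integer, apart from the leading terms of $-h_4=-q+170q^2+\cdots$ and $\tilde h_6/125=-15q+26249q^2+\cdots$.
\end{theo}

The first few of these integers are coprime in each series, so the denominators cannot be enlarged. The proof also bounds the coefficients of the $h_i$'s from both sides in terms of those of the Yukawa coupling, see Proposition \ref{ineq}.

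The moduli space of enhanced mirror quintics in \cite{mo2} is $T=\{t_4t_5(t_4-t_0^5)\neq0\}\subset\C^7$. The $q$-expansions of its regular functions form the $D$-stable algebra
$$
{\cal O}=\C\Big[h_0,\ldots,h_6,\frac1{h_4h_5(h_4-h_0^5)}\Big]\subset\C((q)).
$$
Let $q_c=\lim_{z\to1^-}q$, which is approximately $1/1980$.

\begin{theo}\label{main2}
For every non-constant $f=\sum f_nq^n\in{\cal O}$ there are $C\in\C^*$ and $\alpha_1,\alpha_2\in\Z$ such that
$$
f_n\sim C\,n^{\alpha_1}(\log n)^{\alpha_2}\,q_c^{-n},\qquad n\to\infty .
$$
In particular, the radius of convergence of $f$ is exactly $q_c$. We have $(\alpha_1,\alpha_2)=(-2,-2)$ for $h_0,\ldots,h_7$ and $(\alpha_1,\alpha_2)=(-1,-2)$ for $h_8,h_9$.
\end{theo}

Therefore, in contrast with classical cusp forms, no element of ${\cal O}$ with real coefficients has infinitely many sign changes.

Lian and Yau \cite{ly} proved that $q\in\Z[[x]]$, and Krattenthaler and Rivoal \cite[Corollary 1]{kr1} refined this to
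\begin{equation}\label{kr}
(q/x)^{1/10}\in1+x\Z[[x]].
\end{equation}
The integrality of the ingredients of (\ref{per}) as $q$-series is Corollary 1 of Movasati and Shokri \cite{ms}. Beyond (\ref{kr}), the only serious arithmetic point in Theorem \ref{main} is the factor $125$ for $h_5$. Positivity is known for $q$ as a series in $x$, see \cite{kr2} and, for other mirror maps, \cite{bs}. This does not pass to $q$-expansions, since $x=q-770q^2+171525q^3-\cdots$. In \cite{kr2} one also finds the continuation of $z(q)$ along $[0,q_c)$ and to a slit neighborhood of $q_c$. The idea that the conifold point governs the growth of coefficients goes back to \cite{can} for the Yukawa coupling and to \cite{bcov} in higher genus, see also \cite{akp}.

In \S\ref{s2} we prove the positivity by induction on $n$. The key observation is that the coefficients of the Yukawa coupling nearly satisfy a renewal equation, and this controls all the nonlinear terms of (\ref{ra}). In \S\ref{s3} we prove the divisibilities, and in \S\ref{s4} we deduce Theorem \ref{main2}. The only numerical input is the table below. Its first ten rows are taken from \cite{mo2}. In the last row $y=-25h_8^2/h_5$, so that $5y=5+2875q+\cdots$ is the Yukawa coupling.

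{\tiny
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
&$q^0$&$q^1$&$q^2$&$q^3$&$q^4$&$q^5$&$q^6$\\ \hline
$h_0/24$&$1/120$&1&175&117625&111784375&126958105626&160715581780591\\
$-h_1/750$&$1/30$&3&930&566375&526770000&592132503858&745012928951258\\
$-h_2/50$&$7/10$&107&50390&29007975&26014527500&28743493632402&35790559257796542\\
$-h_3/5$&$6/5$&71&188330&100324275&86097977000&93009679497426&114266677893238146\\
$-h_4$&0&$-1$&170&41475&32183000&32678171250&38612049889554\\
$h_5/125$&$-1/125$&15&938&587805&525369650&577718296190&716515428667010\\
$h_6/25$&$-3/5$&187&28760&16677425&15028305250&16597280453022&20644227272244012\\
$h_7/125$&$-1/5$&13&2860&1855775&1750773750&1981335668498&2502724752660128\\
$h_8/10$&$-1/50$&13&6425&6744325&8719953625&12525150549888&19171976431076873\\
$h_9/10$&$-1/10$&17&11185&12261425&16166719625&23478405649152&36191848368238417\\ \hline
$y$&1&575&975375&1712915000&3103585359375&5732647222191200&10724388861212440200\\ \hline
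\end{tabular}
\end{center}}

\section{Positivity}\label{s2}
In this section $f_k$ denotes the coefficient of $q^k$ in a series $f$.

\subsection{The differential equation}
Following a remark of Zagier recorded in \cite{mo2}, we treat $h_7,h_8,h_9$ as additional unknowns. Besides $F=5h_0$ we set
$$
a=-\frac{h_1}{25},\ \ b=-\frac{h_2}5,\ \ p=-h_3,\ \ \Theta=\frac{h_4}q,\ \ v=-h_5,\ \ c=-\frac{h_6}{15},\ \ d=-\frac{h_7}{25},\ \ w=-5h_8,\ \ \lambda=-h_9 .
$$
The constant terms are $b_0=7$, $p_0=6$, and $1$ in all other cases. The definitions of $h_7,h_8,h_9,y$ become
\begin{equation}\label{alg}
dw=5F^3+3c\lambda-b,\qquad vw=F^5-5^5q\Theta,\qquad v\lambda=p-5F^4,\qquad vy=w^2 .
\end{equation}
The system (\ref{ra}) and the derivatives of (\ref{alg}) give
\begin{equation}\label{ode}
\begin{aligned}
5DF&=F\lambda-w,& 5Dv&=2v\lambda+3cw-5F^4,\\
5Da&=a\lambda-Fw,& 5Dc&=c\lambda+\tfrac23dw-\tfrac53F^3,\\
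5Db&=2b\lambda+(a-15F^2)w,\qquad& 5Dd&=d\lambda-a,\\
5Dp&=3p\lambda+(b-25F^3)w,& 5Dw&=3w\lambda-3yc,\\
D\Theta&=\Theta(\lambda-1),& 5D\lambda&=\lambda^2-yd .
\end{aligned}
\end{equation}
Let $\hat f=f-f_0$ for $f=F,a,b,p,y$, and $\hat f=1-f$ for $f=c,d,v,\Theta$. Let also
$$
\beta=1-w,\qquad \nu=1-\lambda,\qquad \Xi=F^4-v\lambda=6F^4-p,\qquad V=F^4-cw,
$$
$$
E=15(F^2-1)-\hat a,\quad E'=25(F^3-1)-\hat b,\quad E''=\hat b-(F^3-1),\quad J=6(F^4-1)+3\Xi .
$$
None of these series has a constant term. We split the resulting equations into two groups. The first is
\begin{equation}\label{I}
\begin{aligned}
(5D-2)\nu&=\hat y-\hat d-(\hat d\hat y+\nu^2),\\
(5D-3)\beta&=3\big(\hat y+\nu-\hat c-(\hat c\hat y+\beta\nu)\big),\\
(5D-1)\hat F&=\beta-\nu-\hat F\nu,\\
(5D-1)\hat a&=\beta-\nu-\hat F+\hat F\beta-\hat a\nu,\\
(5D-1)\hat d&=\nu+\hat a-\hat d\nu,\\
(5D-1)\hat c&=\nu-\hat c\nu+\tfrac23(\beta+\hat d-\hat d\beta)+\tfrac53(F^3-1),\\
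(5D-2)\hat v&=3(\beta+\hat c-\hat c\beta)+2(\nu-\hat v\nu)+5(F^4-1),
\end{aligned}
\end{equation}
and the second is
\begin{equation}\label{II}
\begin{aligned}
D\hat\Theta&=\nu-\hat\Theta\nu,\\
V&=\beta-\hat c\beta+\hat c+(F^4-1),\\
(5D-2)\hat b&=14(\beta-\nu)-E+E\beta-2\hat b\nu,\\
(5D-3)\hat p&=18(\beta-\nu)-E'+E'\beta-3\hat p\nu,\\
(5D-3)\Xi&=6(\beta-\nu)+6(F^4-1)-E''+E''\beta-J\nu .
\end{aligned}
\end{equation}
Finally, $vy=w^2$ says that
\begin{equation}\label{ren}
y_n=M_n+\hat v_n-2\beta_n+(\beta^2)_n,\qquad M_n:=\sum_{i=1}^{n-1}\hat v_iy_{n-i}.
\end{equation}
This is the perturbed renewal equation of the Introduction. The series $U:=1/v$ satisfies the unperturbed one, $U_n=\sum_{i=1}^n\hat v_iU_{n-i}$.

\subsection{The inequalities}
Let $H_k:=y_k/k^2$. In the following table $r_k(f)$ means $f_k/(kH_k)$ for $f=\beta,\nu,V$, and $f_k/H_k$ for the other series. The last five columns are computed from the table in the Introduction, with error less than $0.001$. For $\hat\Theta_6$ one uses the first line of (\ref{II}).

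{\small
\begin{center}
\begin{tabular}{|c|c|cc|ccccc|}\hline
$f$&$f_1$&$\underline f$&$\overline f$&$r_2$&$r_3$&$r_4$&$r_5$&$r_6$\\ \hline
$\hat F$&120&0.04&0.101&0.086&0.074&0.069&0.066&0.065\\
$F^2-1$&240&0.08&0.24&0.231&0.175&0.158&0.150&0.144\\
$F^3-1$&360&0.12&0.44&0.436&0.311&0.271&0.253&0.241\\
$F^4-1$&480&0.16&0.7&0.699&0.492&0.415&0.380&0.359\\
$\hat a$&90&0.03&0.13&0.114&0.089&0.081&0.077&0.075\\
$\hat b$&1070&0.44&2.2&2.066&1.524&1.341&1.253&1.201\\
$\hat p$&355&0.2&4&3.862&2.636&2.219&2.028&1.918\\
$\hat c$&$935/3$&0.07&0.2&0.197&0.146&0.129&0.121&0.115\\
$\hat d$&65&0.03&0.06&0.059&0.049&0.045&0.043&0.042\\
$\hat v$&1875&0.05&0.65&0.481&0.386&0.339&0.315&0.301\\
$\hat\Theta$&170&0.13&0.23&0.170&0.169&0.168&0.168&0.168\\
$\Xi$&2525&$-0.25$&1&0.331&0.316&0.270&0.249&0.237\\ \hline
$\beta$&650&0.44&0.68&0.659&0.591&0.562&0.546&0.536\\
$\nu$&170&0.18&0.23&0.229&0.215&0.208&0.205&0.202\\
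$V$&$4325/3$&0.22&0.81&0.691&0.573&0.519&0.492&0.475\\ \hline
\multicolumn{4}{|c|}{$y_k/M_k$ for $k=2,\ldots,6$}&0.905&0.903&0.921&0.935&0.945\\
\multicolumn{4}{|c|}{$y_k/U_k$ for $k=2,\ldots,6$}&0.268&0.241&0.222&0.209&0.198\\ \hline
\end{tabular}
\end{center}}

\begin{prop}\label{ineq}
For all $k\geq2$ we have
\begin{equation}\label{star}
ky_k\geq(k-1)M_k>0,
\end{equation}
and $\underline f\leq r_k(f)\leq\overline f$ for each of the fifteen series $f$ in the table.
\end{prop}

The table proves this for $k\leq6$. In \S\S\ref{conv}--\ref{ind2} we fix $n\geq7$, assume the proposition for $2\leq k<n$, and prove it for $k=n$.

\subsection{Convolutions}\label{conv}
Let $K:=\frac{n-1}nM_n$, which is positive. We write $\sum^*$ for the sum over all $j,k\geq2$ with $j+k=n$.

\begin{lemm}\label{key}
We have
$$
{\sum}^*H_jH_k\leq0.84\frac K{n^2},\qquad {\sum}^*kH_jH_k\leq0.42\frac Kn,\qquad 0.72K\leq1875\,y_{n-1}\leq\frac n{n-1}K .
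$$
\end{lemm}

\begin{proof}
We first adapt the classical supermultiplicativity of renewal sequences:
\begin{equation}\label{super}
U_k\,jy_j\leq(j+k-1)M_{j+k},\qquad j,k\geq1,\quad j+k\leq n .
\end{equation}
We use induction on $k$. For $1\leq i\leq k$ we have $U_{k-i}\,jy_j\leq(j+k-i)y_{j+k-i}$. This is trivial for $i=k$, and otherwise it follows from the induction hypothesis and (\ref{star}). Multiplying by $\hat v_i$ and summing over $i$ we get (\ref{super}).

Next we compare $y$ with $U$. In degrees less than $n$, the series $U$ and $R:=w/v=y/(1-\beta)$ have non-negative coefficients. The series $w-v=\hat v-\beta$ starts with $1225q$, and its coefficients in degrees $2,\ldots,n-1$ are negative, because $0.65<2\cdot0.44$. From
$$
R=1+(w-v)U,\qquad y=w+(w-v)R
$$
we get $y_k\leq1225R_{k-1}\leq1225^2U_{k-2}$ for $2\leq k<n$. Since $U_k\geq(\hat v_1^2+\hat v_2)U_{k-2}=3632875\,U_{k-2}$, it follows that $y_k\leq0.414\,U_k$. For $2\leq k\leq6$ the table gives $y_k\leq0.27\,U_k$.

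For $j+k=n$, (\ref{super}) reads $U_ky_j\leq nK/j$. We apply this with $k\leq j$ and obtain
$$
{\sum}^*H_jH_k\leq\frac{2K}{n^2}(0.27S_2+0.144S_7),\qquad S_m:=\frac1{n^2}\sum_{m\leq k\leq n/2}\varphi\Big(\frac kn\Big),\quad \varphi(\xi):=\frac1{\xi^2(1-\xi)^3},
$$
where a term with $k=n/2$ has weight $\frac12$. Suppose that $S_m$ is not empty and put $\xi=(m-\frac12)/n$. The function $\varphi$ is convex, so $\varphi(k/n)$ is at most the mean of $\varphi$ over the interval of length $1/n$ centered at $k/n$. For $k=n/2$ we use instead the tangent line at $\frac12$, where $\varphi=32$ and $\varphi'=64$. This gives
\begin{align*}
nS_m&\leq\frac8{n^2}+\int_\xi^{1/2}\varphi=\frac8{n^2}+\frac1\xi+4+3\log\frac{1-\xi}\xi-\frac2{1-\xi}-\frac1{2(1-\xi)^2}\\
&\leq\frac1\xi+\frac32+3\log\frac1\xi-6\xi+\Big(\frac8{n^2}-5\xi^2\Big).
\end{align*}
The last parenthesis is negative and $\log\frac1\xi\leq\log4+\frac1{4\xi}-1$. Hence
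$$
(m-\tfrac12)S_m\leq1.75+2.66\,\xi-6\xi^2\leq2.05 .
$$
Therefore $0.27S_2+0.144S_7\leq0.42$, which proves the first inequality. The second follows by symmetry in $j$ and $k$.

The upper bound for $y_{n-1}$ is $\hat v_1y_{n-1}\leq M_n$. As $n\geq7$, it implies
\begin{equation}\label{last}
H_{n-1}\leq\frac K{1180\,n^2}\leq\frac K{8260\,n},\qquad (n-1)H_{n-1}\leq\frac K{1375\,n}.
\end{equation}
The lower bound follows from $M_n\geq K$ and
$$
M_n-1875\,y_{n-1}={\sum}^*\hat v_jy_k+575\,\hat v_{n-1}\leq0.65\Big(n{\sum}^*kH_jH_k+575H_{n-1}\Big)\leq0.28K .
$$
\end{proof}

Now let $\eta\geq K$ be any real number and $\omega:=\eta/n^2$. Let $f$ be a series without constant term such that $f_1\geq0$ and $0\leq f_k\leq\overline fH_k$ for $2\leq k<n$, and let $g$ be another such series. In a convolution we bound the two terms which contain the index $1$ by (\ref{last}), and the other terms by Lemma \ref{key}. We get
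\begin{equation}\label{c1}
0\leq(fg)_n\leq\Big(\frac{f_1\overline g+g_1\overline f}{1180}+0.84\,\overline f\,\overline g\Big)\omega,
\end{equation}
\begin{equation}\label{c2}
0\leq(f\nu)_n\leq\Big(\frac{f_1}{5970}+0.118\,\overline f\Big)n\omega,\qquad
0\leq(f\beta)_n\leq\Big(\frac{f_1}{2020}+0.365\,\overline f\Big)n\omega .
\end{equation}
We will use the following upper bounds given by (\ref{c2}):
{\small
\begin{center}
\begin{tabular}{|c|ccccccccc|}\hline
$f$&$\hat F$&$\hat a$&$\hat d$&$\hat c$&$\hat v$&$\hat\Theta$&$\hat p$&$F^2-1$&$F^3-1$\\ \hline
$(f\nu)_n/n\omega$&0.033&0.031&0.018&0.076&0.391&0.056&0.532&&\\
$(f\beta)_n/n\omega$&0.097&&0.055&0.228&&&&0.207&0.339\\ \hline
\end{tabular}
\end{center}}
It remains to bound $P:=(\hat c\hat y+\beta\nu)_n$ and $Q:=(\hat d\hat y+\nu^2)_n$. For the pairs $(j,k)$ in $\sum^*$ we have
$$
\hat c_jy_k+\beta_j\nu_k\leq0.2\,nkH_jH_k,\qquad \hat d_jy_k+\nu_j\nu_k\leq0.06\,nkH_jH_k .
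$$
For the other terms we use (\ref{last}) and $1875\,y_{n-1}\leq(1+\frac7{6n})\eta$. The result is
\begin{equation}\label{PQ}
311\,y_{n-1}\leq P\leq\Big(0.2503+\frac{0.401}n\Big)\eta,\qquad 0\leq Q\leq\Big(0.06+\frac{0.102}n\Big)\eta .
\end{equation}

\subsection{Induction, I}
The coefficients of $q^n$ in (\ref{I}) give seven linear equations for $\nu_n,\beta_n,\hat F_n,\hat a_n,\hat d_n,\hat c_n,\hat v_n$. They involve $y_n$, about which we know nothing yet, so we replace it by a real parameter $\eta$. For $n\geq7$ the matrix of this system is strictly diagonally dominant. Hence there is a unique solution, and it is an affine function of $\eta$. In this subsection $\nu_n,\ldots,\hat v_n$ denote this solution and $(F^j)_n$ is computed from it. We recover the true coefficients for $\eta=y_n$.

\begin{lemm}\label{box}
For $\eta\geq K$ we have
\begin{equation}\label{bn}
0.188\leq\frac{\nu_n}{n\omega}\leq0.213,\qquad 0.449\leq\frac{\beta_n}{n\omega}\leq0.677,\qquad 0.236\leq\frac{\beta_n-\nu_n}{n\omega}\leq0.489,
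\end{equation}
and $\underline f\,\omega\leq f_n\leq\overline f\,\omega$ for $f=\hat F,\ F^2-1,\ F^3-1,\ F^4-1,\ \hat a,\ \hat d,\ \hat c,\ \hat v$.
\end{lemm}

\begin{proof}
We start from an arbitrary pair $(\hat c_n,\hat d_n)\in[0,0.2\omega]\times[0,0.06\omega]$ and solve the seven equations one after another. We show that all the stated bounds hold. In particular, the new pair $(\hat c_n,\hat d_n)$ lies in the same rectangle. By Brouwer's theorem this procedure has a fixed point, which must give the unique solution.

By (\ref{PQ}) the first two equations give
$$
\Big(0.94-\frac{0.111}n\Big)\eta\leq(5n-2)\nu_n\leq\eta,\qquad
\Big(0.7497-\frac{0.43}n\Big)\eta+\nu_n\leq\frac{5n-3}3\beta_n\leq\frac{34}{33}\eta,
$$
and (\ref{bn}) follows. From now on we use $\omega\leq n\omega/7$ and $\frac{35-j}7n\leq5n-j\leq5n$ for $j=1,2,3$. The third equation gives
$$
0.04\leq\frac{0.236-0.033}5\leq\frac{\hat F_n}\omega\leq\frac{7\cdot0.489}{34}\leq0.101 .
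$$
We have $(F^j)_n\geq j\hat F_n$, and by (\ref{c1})
\begin{align*}
(F^2)_n&=2\hat F_n+(\hat F^2)_n\leq(0.202+0.03)\omega,\\
(F^3)_n&=(F^2)_n+\hat F_n+(\hat F(F^2-1))_n\leq(0.24+0.101+0.066)\omega,\\
(F^4)_n&=2(F^2)_n+((F^2-1)^2)_n\leq(0.48+0.147)\omega .
\end{align*}
The last four equations give
\begin{align*}
\frac{0.236-0.015-0.031}5&\leq\frac{\hat a_n}\omega\leq\frac{7(0.489+0.097)}{34},\\
\frac{0.188-0.018}5&\leq\frac{\hat d_n}\omega\leq\frac{7\cdot0.213+0.13}{34},\\
\frac{0.188-0.076+\frac23(0.449-0.055)}5&\leq\frac{\hat c_n}\omega\leq\frac{7(0.213+\frac23\cdot0.677)+\frac23\cdot0.06+\frac53\cdot0.44}{34},\\
\frac{3(0.449-0.228)+2(0.188-0.391)}5&\leq\frac{\hat v_n}\omega\leq\frac{7(3\cdot0.677+2\cdot0.213)+3\cdot0.2+5\cdot0.7}{33}.
\end{align*}
These intervals lie in $[0.03,0.13]$, $[0.03,0.06]$, $[0.07,0.2]$ and $[0.05,0.65]$, respectively.
\end{proof}

By (\ref{ren}), $y_n$ is a zero of the affine function
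$$
\Delta(\eta):=\eta-M_n-\hat v_n+2\beta_n-(\beta^2)_n .
$$
For $\eta\geq K$ we have $0\leq\hat v_n\leq2\beta_n$, and so $\Delta(\eta)\to+\infty$ as $\eta\to+\infty$. For $\eta=K$, the lower bounds for $P$ and $y_{n-1}$ give
$$
2\beta_n\leq\frac6{5n-3}\Big(\frac{34}{33}-0.119\Big)K\leq\frac{1.095K}{n-1},\qquad
(\beta^2)_n\geq1300\,\beta_{n-1}\geq\frac{1300\cdot0.44\,y_{n-1}}{n-1}\geq\frac{0.219K}{n-1}.
$$
Since $M_n-K=K/(n-1)$, we conclude that $\Delta(K)<0$. Therefore $y_n>K$, which proves (\ref{star}) for $k=n$. We may now take $\eta=y_n$, that is, $\omega=H_n$. Lemma \ref{box} then gives the bounds of Proposition \ref{ineq} for ten of the fifteen series.

\subsection{Induction, II}\label{ind2}
We keep $\omega=H_n$ and treat the five series in (\ref{II}). From (\ref{bn}) and (\ref{c2}) we get
$$
0.188-0.056\leq\frac{\hat\Theta_n}\omega\leq0.213,\qquad 0.449-0.228\leq\frac{V_n}{n\omega}\leq0.677+\frac{0.2+0.7}7,
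$$
as required. In what follows we use $1.9\,\nu_{n-1}\leq\beta_{n-1}\leq3.8\,\nu_{n-1}$.

For $k\leq n$ we have $0\leq E_k\leq15(F^2)_k$. The terms of $(E\beta-2\hat b\nu)_n$ which contain $E_1$ or $\hat b_1$ add up to $3510\beta_{n-1}-2140\nu_{n-1}\geq0$. For the lower bound we drop them and apply (\ref{c2}) to $\hat b-\hat b_1q$. Thus
$$
0.44\leq\frac15\Big(14\cdot0.236-\frac{3.6}7-2\cdot0.118\cdot2.2\Big)\leq\frac{\hat b_n}\omega\leq\frac7{33}(14\cdot0.489+15\cdot0.207)\leq2.2 .
$$
It follows that $0\leq E'_k\leq25(F^3)_k$ for $k\leq n$, and so
$$
0.2\leq\frac15\Big(18\cdot0.236-\frac{11}7-3\cdot0.532\Big)\leq\frac{\hat p_n}\omega\leq\frac7{32}(18\cdot0.489+25\cdot0.339)\leq4 .
$$
Finally, $0\leq E''_k\leq2.2H_k$ for $2\leq k\leq n$, and $0\leq J_k\leq7.2H_k$ for $2\leq k<n$. The terms of $(E''\beta-J\nu)_n$ which contain $E''_1$ or $J_1$ add up to $710\beta_{n-1}-10455\nu_{n-1}$. This lies between $-9106\nu_{n-1}$ and $0$. Therefore
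\begin{align*}
\frac{\Xi_n}\omega&\geq\frac7{32}\Big(6\cdot0.236-\frac{2.2-0.96}7-\frac{9106}{5970}-0.118\cdot7.2\Big)\geq-0.25,\\
\frac{\Xi_n}\omega&\leq\frac7{32}\Big(6\cdot0.489+\frac{4.2}7+0.365\cdot2.2\Big)\leq1 .
\end{align*}
This completes the proof of Proposition \ref{ineq}. It gives all the signs in Theorem \ref{main} except those of $\tilde h_6=vDv$.

\subsection{The series $\tilde h_6$}
From (\ref{ode}) and $vy=w^2$ we get
$$
25\,vD^2v=6v^2\lambda^2+18\,v\lambda\,cw-30F^4v\lambda+15F^3vw-9c^2w^2 .
$$
We add $(5Dv)^2=(2v\lambda+3cw-5F^4)^2$ and use $vw=F^5-5^5q\Theta$. The result is
\begin{equation}\label{six}
\tfrac52D\tilde h_6=3\,\Xi V+\Xi^2-\tfrac{9375}2\,qF^3\Theta .
\end{equation}
Let $n\geq7$ and consider the coefficient of $q^n$ on the right. We have $(F^3\Theta)_{n-1}\leq(F^3)_{n-1}\leq0.44H_{n-1}$. By Proposition \ref{ineq} and Lemma \ref{key}, the last summand of (\ref{six}) and the convolution terms which contain the index $1$ contribute at least
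$$
\Big(7575\cdot0.22\,(n-1)-0.25\,(4325+5050)-\tfrac{9375}2\cdot0.44\Big)H_{n-1}\geq932\,\frac{y_{n-1}}{n-1}\geq0.35\frac Kn .
$$
The other terms contribute
$$
{\sum}^*(3\,\Xi_jV_k+\Xi_j\Xi_k)\geq-3\cdot0.25\cdot0.81\cdot0.42\frac Kn-0.25\cdot0.84\frac K{n^2}\geq-0.29\frac Kn .
$$
Hence the coefficient of $q^n$ in $\tilde h_6$ is positive. For $n=2$ it is $125\cdot26249$. For $3\leq n\leq6$ it is $\frac n2(v^2)_n\geq n(1875\,\hat v_{n-1}-\hat v_n)$, which is positive by the table in the Introduction.

\section{Integrality}\label{s3}
By (\ref{kr}) we have $\Z[[x]]=\Z[[q]]$ and $u\equiv1\pmod{10}$. We also have $F\equiv1\pmod{120}$. Indeed, for $m\geq1$ the symmetric group on five letters acts freely on the $A_m$ ordered partitions of a set with $5m$ elements into five blocks of size $m$.

\subsection{A congruence modulo $125$}
\begin{prop}\label{cong}
We have $F^4u\equiv1\pmod{125}$ in $\Z[[x]]$.
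\end{prop}

\begin{proof}
In the spirit of Dwork \cite{dw}, we compare the periods at $x$ and $x^5$. Let ${\cal A}$ be the ring of power series in $s$ over $\Z_5$ whose coefficients tend to $0$, and let $\ord$ be the $5$-adic valuation. Put
$$
\rho(s)=\frac1{24}\prod_{j=1}^4(5s+j)\in1+125s\Z_5[s],\qquad N(s)=\frac{120\rho(s)}{(s+1)^4}.
$$
Then $A_{m+1}=N(m)A_m$ and $\gamma_{m+1}-\gamma_m=N'(m)/N(m)$.

The coefficients of $\log\rho=\sum_{k\geq1}l_ks^k$ satisfy $\ord\,l_k\geq\max(3,k-\ord\,k)$. Let $\sigma_k$ be the polynomial with $\sigma_k(0)=0$ and $\sigma_k(s+1)-\sigma_k(s)=s^k$. Its coefficients have valuation at least $0$ for $k\leq3$, at least $-1$ for $k=4$, and, by the von Staudt-Clausen theorem, at least $-1-\ord(k+1)$ in general. Hence $\Lambda:=\sum l_k\sigma_k$ belongs to $125s{\cal A}$, and $\Lambda(s+1)-\Lambda(s)=\log\rho(s)$. Define
$$
B_0(s)=\exp\big(\Lambda(5s)-5\Lambda(s)\big)\in1+625s^2{\cal A},\qquad B_r(s)=B_0(s)\prod_{i=0}^{r-1}N(5s+i)\in{\cal A},\quad 1\leq r\leq4 .
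$$
We have
$$
\frac{B_0(s+1)}{B_0(s)}=\rho(s)^{-5}\prod_{i=0}^4\rho(5s+i)=N(s)^{-1}\prod_{i=0}^4N(5s+i).
$$
This identity and its logarithmic derivative give, by induction on $m$,
$$
A_{5m+r}=B_r(m)A_m,\qquad 5\gamma_{5m+r}=\gamma_m+\frac{B_r'(m)}{B_r(m)},\qquad 0\leq r\leq4 .
$$
Let $g=G/F$, and for $B\in{\cal A}$ let $L_B:=B(\theta)G+B'(\theta)F-gB(\theta)F$. The last equalities say that
\begin{equation}\label{frob}
F(x)=\sum_{r=0}^4x^r(B_r(\theta)F)(x^5),\qquad \big(5g(x)-g(x^5)\big)F(x)=\sum_{r=0}^4x^rL_{B_r}(x^5).
\end{equation}
For $B=s^j$ we have $L_B=\theta^j(tF)-t\theta^jF=\sum_{k\geq1}\binom jk\theta^{k-1}u\cdot\theta^{j-k}F$. Therefore $L_B\in\Z_5[[x]]$ for all $B\in{\cal A}$, and $L_1=0$, $L_s=uF$. Modulo $625{\cal A}$ we have
$$
B_0\equiv1,\qquad B_1\equiv120-2400s,\qquad B_2\equiv900-27000s,\qquad B_4\equiv0,
$$
and $B_3$ is congruent to a constant divisible by $125$.

Since $\theta F\equiv0\pmod5$, the first equality in (\ref{frob}) gives $F(x)\equiv(1+120x+900x^2)F(x^5)$ modulo $125$, that is,
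$$
(1+5x)F(x)\equiv F(x^5)\pmod{125}.
$$
Dividing the second equality by $5F(x)$ we get
$$
g(x)-\tfrac15g(x^5)\equiv-(480x+5400x^2)(1+5x)u(x^5)\equiv(20x+75x^2)u(x^5)\pmod{125}.
$$
We apply $\theta$ and use $\theta(u(x^5))\equiv0\pmod{25}$:
$$
u(x)\equiv(1+20x+150x^2)u(x^5)\equiv(1+5x)^4u(x^5)\pmod{125}.
$$
Thus $F^4u$ modulo $125$ is invariant under $x\mapsto x^5$, and so it equals its constant term.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The signs were determined in \S\ref{s2}. Since $F\equiv1\pmod{120}$, $u\equiv1\pmod{10}$ and $z=5^5x$, the formulas (\ref{per}) give $h_4\in\Z[[q]]$ and
$$
a\equiv1\pmod{30},\qquad b\equiv7\pmod{10},\qquad p\equiv6\pmod5,\qquad 3c\equiv3\pmod5 .
$$
Proposition \ref{cong} gives $v\equiv1$ and $\tilde h_6=vDv\equiv0$ modulo $125$. Next, $\lambda=(1+5\theta F/F)/u\equiv1\pmod{10}$. The series $w=F/u=(1-z)F^5/v$ is congruent to $1$ modulo $2$ by the first expression, and modulo $25$ by the second. Finally, the first equality in (\ref{alg}) gives $d\equiv1\pmod5$. These are the eleven divisibilities in Theorem \ref{main}.\qed

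\section{The conifold point}\label{s4}
\subsection{The disc of convergence}
Let $s=1-z$ and $L=\log s$. The Picard-Fuchs equation has exponents $0,1,1,2$ at $z=1$. Its local monodromy there fixes $tF$ and adds an invariant solution to $F$, see the matrix $M_1$ in the Introduction of \cite{mo2}. Hence
\begin{equation}\label{loc}
F=\phi_0(s)+\phi_1(s)L,\qquad tF=\psi(s),
\end{equation}
with $\phi_0,\phi_1,\psi$ holomorphic at $0$. By Stirling's formula $5^{-5m}A_m\sim\mu/m^2$, where $\mu=\sqrt5/(4\pi^2)$. Therefore $\phi_0(0)>0$ and $\phi_1(s)=\mu s+O(s^2)$. In particular, $t$ has a finite limit $t_c=\log q_c$ as $z\to1^-$.

The sequence $\gamma_m$ is increasing, and so for $0\leq z<1$
$$
F^2u=\sum_{j,k\geq0}A_jA_k\Big(1+\tfrac12(k-j)(\gamma_k-\gamma_j)\Big)x^{j+k}>0 .
$$
Thus $z\mapsto q$ is an analytic diffeomorphism $[0,1)\to[0,q_c)$, and $v=(1-z)F^4u$ and $w=F/u$ are analytic and positive on $[0,q_c)$. By Pringsheim's theorem, the series $\hat v$ and $\beta$, whose coefficients are positive, converge for $|q|<q_c$. From $0<v\leq1-1875q$ on $[0,q_c)$ we get $q_c\leq1/1875$, and so $t_c<0$. Now (\ref{loc}) gives
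\begin{equation}\label{eps}
\epsilon:=t_c-t=s(\kappa_0-\kappa L)+O(s^2L^2),\qquad u\sim-\kappa L,\qquad \kappa:=-\frac{t_c\mu}{\phi_0(0)}>0,
\end{equation}
for some real constant $\kappa_0$. Hence $v$ and $w$ tend to $0$ as $q\to q_c$, that is,
$$
\sum_{k\geq1}\hat v_kq_c^k=\sum_{k\geq1}\beta_kq_c^k=1 .
$$
By Proposition \ref{ineq} all the $h_i$'s converge absolutely on $|q|\leq q_c$. By positivity, $q_c$ is the only zero of $v$ and of $w$ in this closed disc. The series $\Theta$ has no zero there, because $h_4(q_c)>0$ gives $\hat\Theta(q_c)<1$.

We conclude that $(h_0,\ldots,h_6)$ takes values in $T$ for $|q|\leq q_c$, $q\neq0,q_c$. The right hand side of (\ref{ra}) is holomorphic on $T$. By the existence and uniqueness theorem for differential equations, our solution extends holomorphically, with values in $T$, across every point $q\neq q_c$ of the circle $|q|=q_c$.

\subsection{Local expansions}
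On the half-strip ${\rm Re}\,L<-C_0$, $|{\rm Im}\,L|<2\pi$, with $C_0$ large, the function $\log\epsilon=L+\log(-\kappa L)+o(1)$ has derivative $1+o(1)$. It is therefore injective, and its image contains a half-strip ${\rm Re}\log\epsilon<-C_1$, $|{\rm Im}\log\epsilon|<\pi$. Hence $L$ is a holomorphic function of $q$ in a neighborhood of $q_c$ slit along $[q_c,\infty)$, compare \cite{kr2}. In this slit neighborhood $L\sim\log\epsilon$ and $\epsilon\sim1-q/q_c$ as $q\to q_c$.

Let ${\cal M}$ be the field of germs of meromorphic functions at $s=0$, and let ${\cal K}={\cal M}(L)$. Note that $L$ is transcendental over ${\cal M}$. By (\ref{per}) and (\ref{loc}), the field ${\cal K}$ contains $t$ and ${\cal O}$. By (\ref{eps}) we have
$$
{\cal K}\subset\C(L)((s))=\C(L)((\epsilon)).
$$
So each $f\in{\cal K}$ has an expansion $f=\sum_jR_j(L)\epsilon^j$ with rational functions $R_j$. If $f\neq0$, then as $q\to q_c$ in the slit neighborhood it is asymptotic to the first non-zero term.

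\begin{lemm}\label{sing}
For every non-constant $f\in{\cal O}$ there is $m\geq0$ such that the expansion of $D^mf$ starts with a negative power of $\epsilon$.
\end{lemm}

\begin{proof}
We first show that some $R_j$ is not constant. Let $\partial_s,\partial_L$ be the partial derivatives, with $s$ and $L$ treated as independent variables. The derivation $\partial=(\partial_Lt)\partial_s-(\partial_st)\partial_L$ kills $\epsilon$. If all the $R_j$'s are constant, then $\partial f=0$. By (\ref{loc}), $t$ is a M\"obius transformation of $L$ over ${\cal M}$, so ${\cal K}={\cal M}(t)$. On this field $\partial$ is a non-zero multiple of the derivation which kills $t$ and acts on ${\cal M}$ as $d/ds$. Its kernel is $\C(t)$. Hence $f$ is a rational function of $t$. But $f$ is $2\pi i$-periodic on the half-plane ${\rm Re}\,t<t_c$, so it is constant, which is a contradiction.

We may assume that the expansion of $f$ has no negative powers of $\epsilon$. Let $j\geq0$ be the least index for which $R_j$ is not constant. We have $D\epsilon=-1$, and by (\ref{eps}) the expansion of $-DL$ starts with $\chi(L)\epsilon^{-1}$, where $\chi=(\kappa_0-\kappa L)/(\kappa_0-\kappa-\kappa L)$. Put $\delta=\chi\frac d{dL}$. Then
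$$
(-D)^{j+1}f=\big((\delta+j)\cdots(\delta+1)\delta R_j\big)\epsilon^{-1}+\text{higher powers of }\epsilon .
$$
We have $\delta R_j\neq0$. Since $\delta$ lowers the degree at $L=\infty$, each $\delta+i$ with $i\geq1$ is injective on $\C(L)$. So the coefficient of $\epsilon^{-1}$ is not zero.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
We use the transfer theorem of Flajolet and Odlyzko \cite{fo} in the following form. Let $\sum e_n\zeta^n$ be holomorphic in $\{|\zeta|<1+\varepsilon\}\setminus[1,\infty)$ and asymptotic there to $(1-\zeta)^{-k}\big(\log\frac1{1-\zeta}\big)^l$ as $\zeta\to1$, with integers $k\geq1$ and $l$. Then $e_n\sim n^{k-1}(\log n)^l/(k-1)!$.

Let $m$ be as in Lemma \ref{sing}, and remove from $D^mf$ its polar part at $q=0$. By the previous two subsections, a non-zero multiple of the resulting function satisfies the above hypotheses with $\zeta=q/q_c$. The coefficient of $q^n$ in $D^mf$ is $n^mf_n$. This proves the first assertion, with $\alpha_1=k-1-m$ and $\alpha_2=l$.

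By (\ref{eps}) we have $y=(sF^2u^3)^{-1}\sim(\mu^2t_c^2\,\epsilon L^2)^{-1}$. Hence $y_n\sim(\mu t_c\log n)^{-2}q_c^{-n}$, which is the order of growth predicted in \cite{can}. The exponents of $h_0,\ldots,h_9$ now follow from the two-sided bounds in Proposition \ref{ineq}.\qed

\end{document}
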